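\documentclass[pra,onecolumn,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{Exact ground states and rigid motion of vector solitons in a spin-orbit coupled spin-2 Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The minimum-energy solitons of a quasi-one-dimensional spin-orbit-coupled spin-2 condensate are studied by minimizing the mean-field energy over all five-component wave functions, without an ansatz. The known single-peak and multi-peak solitons are proved to be the only ground states when the interaction is not cyclic. For a cyclic interaction they are ground states only from a critical spin-orbit strength upward. We obtain this strength in closed form for moderate spin-dependent interactions. Below it we identify, in two parameter domains, cyclic solitons that carry density stripes and break time-reversal symmetry. We also prove that multi-peak solitons can travel with all five component densities unchanged. They are the ground states in the moving frame up to a critical velocity, and they form an orbitally stable set.
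\end{abstract}

\maketitle

\section{Introduction}

Spin-orbit (SO) coupling in a Bose-Einstein condensate (BEC) \cite{Lin} produces degenerate minima in the single-particle dispersion and removes Galilean invariance. An attractive condensate can then form a plane-wave soliton from one minimum or a striped soliton from two \cite{Achilleos,Xu}. Gautam and Adhikari \cite{GA} studied the spin-2 case, which has three interaction strengths $c_0,c_1,c_2$. From a variational ansatz and numerical solutions they drew two conclusions. First, the minimum-energy soliton is a time-reversal-symmetric multi-peak state for $c_2<20c_1$ and a single-peak state for $c_2>20c_1$, independently of the SO strength $\gamma$. Second, only the single-peak soliton can move without changing its component densities.

Later numerical work treated planar spin-2 solitons \cite{Kaur}. For spin 1, He and Lin \cite{He} gave exact sech solutions and found moving stripe solitons numerically. The phases of a uniform spin-2 gas with a negative quadratic Zeeman energy, which will be relevant here, were obtained by Saito and Ueda \cite{Saito}. Rigorous results on trapped spinor condensates with fixed magnetization are given in Refs.~\cite{LinChern,BaoCai}. To our knowledge, the global minimizers of the model of Ref.~\cite{GA} have not been determined, at rest or in motion.

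In this paper, we prove that the first conclusion of Ref.~\cite{GA} is exact if $c_1\le0$ or $c_2\le0$. If both are positive, it holds above a critical strength $\gamma_c>0$ and fails below it. For $\min(c_1,c_2/20)\le|c_0|/12$ we find $\gamma_c$ exactly when $c_2\le20c_1$, and to within $1\%$ otherwise. We identify all ground states below $\gamma_c$ in the whole domain $0<c_2\le20c_1$, and in a weak-coupling part of the domain $c_2>20c_1$. We then show that the second conclusion does not hold, and we find the velocity up to which the moving ground state is multi-peak.

In Sec.~\ref{II}, we set up the model and derive the spin inequalities that we need. In Sec.~\ref{III}, we determine the stationary and moving solitons. In Sec.~\ref{IV}, we evaluate our formulas for specific interaction strengths. Section~\ref{V} summarizes the results and states what remains open.

\section{Spin-orbit coupled BEC in a quasi-1D geometry}
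\label{II}

In the dimensionless units of Ref.~\cite{GA}, the energy per atom of the axially untrapped condensate $\Phi=(\phi_2,\dots,\phi_{-2})^T\in H^1(\mathbb R;\mathbb C^5)$ is
\begin{equation}
E=\int\Big[\tfrac12|\Phi'|^2-i\gamma\Phi^\dagger\Sigma_x\Phi'+\tfrac12U\Big]dx,
\qquad U=c_0\rho^2+c_1|\mathbf F|^2+c_2|\Theta|^2 .
\end{equation}
Here $\boldsymbol\Sigma$ are the spin-2 matrices, $\rho=|\Phi|^2$ with $\int\rho\,dx=1$, $\mathbf F=\Phi^\dagger\boldsymbol\Sigma\Phi$, and $\sqrt5\,\Theta=2\phi_2\phi_{-2}-2\phi_1\phi_{-1}+\phi_0^2$. We take $\gamma>0$ and write $\rho_j=|\phi_j|^2$. The Gross-Pitaevskii (GP) equation $i\partial_t\Phi=\delta E/\delta\Phi^*$ is globally well posed in $H^1$. It conserves the norm, $E$, and the momentum $\Pi=-i\int\Phi^\dagger\Phi'dx$.

A normalized minimizer $\Psi$ of $E-v\Pi$ gives a solution $e^{-i\mu t}\Psi(x-vt)$, in which every $\rho_j$ moves rigidly with velocity $v$. By time reversal it suffices to take $v\ge0$. Let $\chi_m$ be the columns of $e^{-i\pi\Sigma_y/2}$, so that $\Sigma_x\chi_m=m\chi_m$. In particular,
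\[
\chi_{\pm2}=\tfrac14(1,\pm2,\sqrt6,\pm2,1)^T,\quad
\chi_0=\tfrac14(\sqrt6,0,-2,0,\sqrt6)^T,\quad
\chi_{-1}=\tfrac12(-1,1,0,-1,1)^T .
\]
We remove the SO term by the standard local spin rotation (see, e.g., Ref.~\cite{KK}),
\begin{equation}
\Phi(x)=e^{ivx}\sum_{m=-2}^2u_m(x)\,e^{-im\gamma x}\chi_m .
\label{gauge}
\end{equation}
Since $U$ is rotation invariant, $E-v\Pi=\E[u]-\frac12(v+2\gamma)^2$, where
\begin{equation}
\E[u]=\int\Big[\tfrac12|u'|^2+u^\dagger Zu+\tfrac12U(u)\Big]dx,\qquad
Z=\operatorname{diag}\big[\tfrac12\gamma^2(4-m^2)+\gamma v(2+m)\big]\ge0 .
\label{En}
\end{equation}
Thus the SO coupling acts as a negative quadratic Zeeman energy, and the velocity acts as a linear one.

Let $e$ be the infimum of $\E$ at unit norm. Spreading out the component $u_{-2}$ shows that $e\le0$. By a \emph{ground state} we mean a self-bound minimizer, that is, one with $e<0$. From now on $\mathbf F$ and $\Theta$ are computed from $u$.

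We introduce the real, symmetric, traceless quadrupole tensor $\mathsf Q$ and two scalars,
\[
\mathsf Q_{ij}=\tfrac12u^\dagger\{\Sigma_i,\Sigma_j\}u-2\rho\,\delta_{ij},\qquad
Q=\mathsf Q_{zz}=\sum_m(m^2-2)|u_m|^2,\qquad
P=\sqrt{|\mathbf F|^2+20|\Theta|^2}.
\]
For every unit vector $\mathbf n$,
\begin{equation}
P^2=\tfrac23\operatorname{tr}\mathsf Q^2,\qquad |\mathbf n\cdot\mathsf Q\mathbf n|\le P\le2\rho .
\label{spin}
\end{equation}
To see this, recall that the quartic forms invariant under phase changes and spin rotations are spanned by $\rho^2$, $|\mathbf F|^2$, $|\Theta|^2$, corresponding to pair spins $0,2,4$. It is therefore enough to check the identity on the states $m=2,1,0$, where both sides equal $4,1,4$. The first inequality follows because $\mathsf Q$ is traceless. Equality holds in it only if $\mathsf Q$ is axially symmetric about $\mathbf n$. For the second inequality, rotate $\mathbf F$ onto the $z$ axis. The vector $(F_z/2,\sqrt5\,\Theta)$ has length $P/2$. It is the sum of contributions from $m=\pm2$, $m=\pm1$ and $m=0$, and the length of each is at most the corresponding density.

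Finally, we define
\begin{equation}
\kappa=\min(c_1,c_2/20),\qquad g=-(c_0+4\kappa),\qquad g_F=-(c_0+4c_1),
\end{equation}
and write $h_+=\max(h,0)$. The interaction is cyclic when $\kappa>0$. In all cases
\begin{equation}
U=c_0\rho^2+\kappa P^2+R,\qquad R=(c_1-\kappa)|\mathbf F|^2+(c_2-20\kappa)|\Theta|^2\ge0 .
\label{UR}
\end{equation}

\section{Bright solitons}
\label{III}

\subsection{General properties of ground states}

We use the standard scalar result \cite{Caz} that, at unit norm,
\begin{equation}
\inf\int\Big(\tfrac12|u'|^2-\tfrac h2\rho^2\Big)dx=-\frac{h_+^2}{24}.
\label{scalar}
\end{equation}
For $h>0$ the minimizers are the translates of $\varphi_h=\frac12\sqrt h\,\sech(hx/2)$ times a constant unit spinor. The vector case reduces to the scalar one because $|u'|\ge|(\sqrt\rho)'|$.

It is convenient to rescale with a constant $G>0$. Put $x=2y/G$, $u=\frac12\sqrt G\,w$ and $r=|w|^2$. Then $\int r\,dy=2$ and $\E=G^2\F/16$, with
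\begin{equation}
\F=\int\big[|w'|^2+w^\dagger\hat Zw+\hat U\big]dy,\qquad \hat Z=8Z/G^2,\quad \hat U=U(w)/G .
\label{scaled}
\end{equation}
Following Benguria and Loss \cite{BL}, we also use the mass coordinate $s=\int_0^yr\,dy$. We write $r_0=1-s^2$.

\begin{lemma}\label{L1}
Consider a functional of the form (\ref{En}) with any number of components, $Z\ge0$, a phase-invariant quartic $U$, and $e<0$.

(i) Every minimizing sequence has a subsequence that converges in $H^1$ after translations.

(ii) Every ground state has $\rho>0$ and is even about some point, which we take as the origin.

(iii) If $U\ge-G\rho^2$, then $r'\ge-2sr$ for $y\ge0$, and $r\le r_0$. In particular $\rho\le G/4$.
\end{lemma}

\pf (i) The Gagliardo-Nirenberg inequality bounds the sequence in $H^1$, and $e<0$ keeps $\int\rho^2dx$ away from zero. If $\int\rho\,dx=N<1$, then $e\le\E[u/\sqrt N]\le\E[u]/N^2$. Splitting the norm into two parts therefore gives an energy of at least $[N^2+(1-N)^2]e>e$. Concentration-compactness \cite{Lions} now gives (i).

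(ii) We use the reflection argument of Ref.~\cite{Lopes}. Place the origin at the median of $\rho$. The even extensions of the two halves have mean energy $e$, so both are minimizers and hence smooth. Thus $u'(0)=0$, and uniqueness for the Euler-Lagrange equation makes $u$ even.

That equation is $w''=(\Lambda+\hat Z)w+\partial\hat U/\partial w^*$ with a real multiplier $\Lambda$. Its first integral is $|w'|^2=\Lambda r+w^\dagger\hat Zw+\hat U$. A zero of $w$ would thus be a zero of $w'$ and force $w\equiv0$.

(iii) The last two equations give
\begin{equation}
r''=4|w'|^2+2\hat U=4\Lambda r+4w^\dagger\hat Zw+6\hat U .
\label{rpp}
\end{equation}
Since $r'^2\le4r|w'|^2$, we get $(r'/r)'\ge-2r$. Hence $dr/ds=r'/r\ge-2s$. Integrating back from $s=1$, where $r=0$, gives $r\le r_0$. \epf

By (i), the conservation laws, and the argument of Cazenave and Lions \cite{CL}, the set of ground states at any velocity is \emph{orbitally stable}: a solution that starts sufficiently close to this set in $H^1$ stays close to it for all time.

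\subsection{Sech solitons and the critical coupling}

We set $v=0$ until Sec.~\ref{moving}. For $g>0$ the solitons of Ref.~\cite{GA} are
\begin{equation}
u=\varphi_g\,(\alpha_1,0,0,0,\alpha_2)^T,\qquad |\alpha_1|^2+|\alpha_2|^2=1 .
\label{sech}
\end{equation}
Here $|\alpha_1|=|\alpha_2|$ for $c_2<20c_1$ (multi-peak), $\alpha_1\alpha_2=0$ for $c_2>20c_1$ (single-peak), and there is no further restriction for $c_2=20c_1$. These are precisely the conditions for $R=0$. Such spinors also show that $e\le-g_+^2/24$ for all parameters.

\begin{theorem}\label{T1}
(a) If $\kappa\le0$, ground states exist if and only if $g>0$. They are exactly the translates of (\ref{sech}).

(b) If $\kappa>0$ and $c_0\ge0$, there is no ground state.

(c) If $\kappa>0$ and $c_0<0$, there is a number $\gamma_c$ with
\begin{equation}
(c_0^2-g_+^2)/24\le\gamma_c^2\le\kappa|c_0|
\label{bounds}
\end{equation}
such that the conclusion of (a) holds for $\gamma>\gamma_c$. For $\gamma<\gamma_c$ ground states exist and $e<-g_+^2/24$, so that (\ref{sech}) is not a ground state.
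\end{theorem}

\pf Equation (\ref{spin}) gives $0\le4\rho^2-P^2\le4\rho^2-Q^2\le4\rho(2\rho-Q)$. With Eq.~(\ref{UR}), this yields
\begin{equation}
\tfrac12\gamma^2(2\rho-Q)+\tfrac12U\ \ge\ -\tfrac12g\rho^2+\tfrac12R+\tfrac12(\gamma^2-4\kappa_+\rho)(2\rho-Q).
\label{key}
\end{equation}
The first term on the left is $u^\dagger Zu$, and $2\rho=Q$ holds only if $u_{\pm1}=u_0=0$. Part (a) now follows from Eq.~(\ref{scalar}). In case (b), $U\ge0$.

In case (c), $U\ge c_0\rho^2$, so a ground state has $\rho\le|c_0|/4$ by Lemma~\ref{L1}. Equation (\ref{key}) then gives $e=-g_+^2/24$ for $\gamma^2>\kappa|c_0|$. The trial state $\varphi_{|c_0|}(1,0,i\sqrt2,0,1)^T/2$ has $P=0$ and energy $\gamma^2-c_0^2/24$. Since $e$ is nondecreasing in $\gamma$, the number $\gamma_c=\sup\{\gamma:e<-g_+^2/24\}$ satisfies (\ref{bounds}).

For $\gamma>\gamma_c$, a ground state with $Q\not\equiv2\rho$ would have energy below $-g_+^2/24$ at any smaller coupling, which contradicts the definition of $\gamma_c$. So $Q\equiv2\rho$, and Eq.~(\ref{key}) finishes the proof. \epf

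When $c_0<0$ and $g\le0$, the ansatz of Ref.~\cite{GA} gives no soliton. Theorem~\ref{T1} shows that a soliton exists nevertheless, and that the ground state disappears when $\gamma$ exceeds $\gamma_c$.

\subsection{A two-component problem}

The remaining questions lead to one functional of two real fields,
\begin{equation}
\G[a,b]=\int\Big[\tfrac12(a'^2+b'^2)+\delta b^2-\tfrac h2\rho^2-\tfrac J2(\rho b^2-\beta b^4)\Big]dx,\qquad\rho=a^2+b^2 .
\label{G}
\end{equation}
Direct substitution shows that $\E=\G$ on each of the following families.
\begin{center}
\begin{tabular}{cccccc}
\hline
family & $u^T$ & $\delta$ & $h$ & $J$ & $\beta$\\ \hline
I ($v=0$) & $(a/\sqrt2,0,ib,0,a/\sqrt2)$ & $2\gamma^2$ & $\ -(c_0+c_2/5)\ $ & $4c_2/5$ & $1$\\
II ($v=0$) & $(a,0,0,b,0)$ & $\ 3\gamma^2/2\ $ & $g_F$ & $12c_1$ & $\ 3/4\ $\\
III & $(b,0,0,0,a)$ & $4\gamma v$ & $g_F$ & $16c_1-4c_2/5$ & $1$\\ \hline
\end{tabular}
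\end{center}
Families I and II are the localized counterparts of the states $\zeta_{\rm C}$ and $\zeta_{\rm M}$ of Ref.~\cite{Saito}. For a nonnegative minimizer of $\G$, each component is either positive or identically zero, and the Euler-Lagrange equations give
\begin{equation}
(ab'-a'b)'=ab\,\big[2\delta-J(\rho-2\beta b^2)\big].
\label{wr}
\end{equation}

The value of $\delta$ at which a second component bifurcates from the scalar soliton is classical \cite{Yang}. The new point in the next lemma is that the scalar soliton remains the \emph{global} minimizer down to this value.

\begin{lemma}\label{L2}
Let $h,J>0$ and $\beta\in\{1,3/4\}$. Define $\nu>0$ and $\delta_0$ by
\[
\nu(\nu+3)=\frac Jh,\qquad \delta_0=\frac{hJ}{8}\,\frac{\nu+2}{\nu+3}.
\]
If $\delta<\delta_0$, then $\inf\G<-h^2/24$. If $\delta\ge\delta_0$ and $J\le2\beta h$, then every minimizer has $b\equiv0$.
\end{lemma}

\pf Rescale with $G=h$, and put $D=8\delta/h^2$ and $K=J/h$. Then $\delta=\delta_0$ corresponds to $D=\nu(\nu+2)$. Add a small multiple $b$ of $\sech^{\nu+1}y$ to the scalar soliton $a=\sech y$, at fixed total norm. To leading order, $\F$ changes by
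\[
\int b\big[-\partial_y^2+1+D-(K+2)\sech^2y\big]b\,dy=[D-\nu(\nu+2)]\int b^2dy .
\]
This proves the first claim.

For the second it suffices to take $D=\nu(\nu+2)$. Suppose that a minimizer has $b\not\equiv0$. Symmetric decreasing rearrangement does not increase $\G$, so we may take $a,b\ge0$ even and nonincreasing for $y>0$. Write $(a,b)=\sqrt r(\cos\theta,\sin\theta)$ and $n=\sin^2\theta$. In the mass coordinate,
\begin{equation}
\tfrac12\F=\int_0^1\Big[\tfrac14r_s^2-r+r^2\theta_s^2+Dn-Kr(n-\beta n^2)\Big]ds .
\label{mass}
\end{equation}

We first note two properties of $n$. It satisfies $n\le1/(2\beta)$, since otherwise truncating $\theta$ would lower (\ref{mass}). It is also nonincreasing for $y>0$. Indeed, consider a maximal interval there on which $ab'-a'b=r\theta'$ is positive. This function vanishes at both ends of the interval, one of which may be infinite. The bracket in Eq.~(\ref{wr}) is a positive multiple of $D-Kr(1-2\beta n)$, which is nondecreasing on the interval. It must be positive at points arbitrarily near the left end, and so it is positive throughout. Then $r\theta'$ cannot return to zero, a contradiction.

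Now put $r=r_0+\eta$, where $\eta(1)=0$. The first two terms of (\ref{mass}) give $-\frac13+\frac14\int\eta_s^2ds$. Expanding $(r\theta_s+\nu s\sin\theta\cos\theta)^2\ge0$ and integrating by parts gives
\[
\int_0^1r^2\theta_s^2\,ds\ge\int_0^1\big[\nu(sr)_s\,n-\nu^2s^2n(1-n)\big]ds .
\]
The terms linear in $n$ and free of $\eta$ cancel, because $\nu(1-3s^2)-\nu^2s^2+D-Kr_0=0$. Using $K-\nu=D$, we are left with
\[
\tfrac12\F+\tfrac13\ge\int_0^1\big[z^2-\eta\tilde n+\beta Kr_0n^2\big]ds,\qquad
z=\tfrac12\eta_s+\nu sn,\quad \tilde n=n(D-\beta Kn).
\]
Here $0\le\tilde n<Dn$, since $\beta Kn\le K/2\le D$. Let $M=\int_0^sn\,ds$ and $\tilde M=\int_0^s\tilde n\,ds$. Then $-\int\eta\tilde n=2\int(z-\nu sn)\tilde M$ and $z^2+2z\tilde M\ge-\tilde M^2$. Therefore
\begin{align*}
\tfrac12\F+\tfrac13&>\int_0^1\big[\beta Kr_0n^2-D^2M^2-2\nu Ds\,nM\big]ds\\
&=\beta K\int_0^1r_0n^2ds-\nu D\Big[(\nu+1)\int_0^1M^2ds+M(1)^2\Big].
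\end{align*}
The Cauchy-Schwarz inequality $M^2\le s\int_0^sn^2ds$ gives $\int M^2\le\frac12\int r_0n^2$. Since $n^2$ and $r_0$ are both nonincreasing, Chebyshev's integral inequality gives $M(1)^2\le\int n^2\le\frac32\int r_0n^2$. Hence
\[
\tfrac12\F+\tfrac13>\tfrac12\nu\big[2\beta(\nu+3)-\nu(\nu+2)(\nu+4)\big]\int_0^1r_0n^2ds .
\]
The bracket is positive, because $\nu(\nu+2)(\nu+4)<K(\nu+3)\le2\beta(\nu+3)$. The scalar soliton has $\F=-2/3$, so this contradicts minimality. \epf

Some bound on $J/h$ is necessary. For $\beta=1$, $J=18h$ and $\delta=\delta_0$, the state $a=b=\varphi_{11h/2}/\sqrt2$ has lower energy than the scalar soliton.

\subsection{Cyclic solitons for $c_2\le20c_1$}

\begin{theorem}\label{T2}
Let $c_0<0$, $0<c_2\le20c_1$ and $\gamma<\gamma_c$. Up to a global phase and a spin rotation $u_m\to e^{im\vartheta}u_m$, every ground state belongs to family I, with $a,b>0$ minimizing $\G$.
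\end{theorem}

\pf We combine Eq.~(\ref{spin}) with the mass redistribution of Lin and Chern \cite{LinChern}. If $a^2=\sum\lambda_m|u_m|^2$ with constants $\lambda_m\ge0$, then $a'^2\le\sum\lambda_m|u_m'|^2$. When $a>0$, equality holds everywhere only if $u_m/a$ is constant for each $m$ with $\lambda_m>0$. Given a ground state, set
\[
a^2=|u_2|^2+|u_{-2}|^2+\tfrac14(|u_1|^2+|u_{-1}|^2),\qquad
b^2=|u_0|^2+\tfrac34(|u_1|^2+|u_{-1}|^2).
\]
The corresponding member of family I has the same $\rho$ and $Q$ as $u$, and no more kinetic energy. Its interaction $c_0\rho^2+\kappa Q^2$ is at most $U(u)$, by Eqs.~(\ref{spin}) and (\ref{UR}). Thus $(a,b)$ minimizes $\G$, and all these inequalities are equalities.

We have $b>0$ because $\gamma<\gamma_c$. We have $a>0$ because otherwise exchanging $a$ and $b$ would lower $\G$. If $u_1$ or $u_{-1}$ were nonzero, it would be proportional to both $a$ and $b$. Then $ab'-a'b\equiv0$, which contradicts Eq.~(\ref{wr}) at large $|x|$.

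So, up to a phase, $u=(\alpha_1a,0,b,0,\alpha_2a)^T$ with constants $|\alpha_1|^2+|\alpha_2|^2=1$. For this state $P^2=4(a^4+b^4)+16a^2b^2\operatorname{Re}(\alpha_1\alpha_2)$. The equality $P^2=Q^2=4(a^2-b^2)^2$ forces $\alpha_1\alpha_2=-1/2$, which is the claim. \epf

By Eq.~(\ref{gauge}), the laboratory densities of this soliton are
\begin{equation}
\rho_{\pm2}=\tfrac18a^2\cos^22\gamma x+\tfrac38b^2,\quad
\rho_{\pm1}=\tfrac12a^2\sin^22\gamma x,\quad
\rho_0=\tfrac34a^2\cos^22\gamma x+\tfrac14b^2,
\label{dens}
\end{equation}
up to a shift of the fringes. It is a multi-peak soliton in which the zeros of $\rho_0$ and $\rho_{\pm2}$ have been filled in. It breaks time-reversal symmetry, because $\sqrt5|\Theta|=|a^2-b^2|<\rho$.

We can now evaluate the critical coupling. For $j=12$ and $j=16$, define
\begin{equation}
\Gamma_j^2=g\kappa\,\frac{\nu_j+2}{\nu_j+3},\qquad
\nu_j=\tfrac12\Big(\sqrt{9+4j\kappa/g}-3\Big).
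\label{Gamma}
\end{equation}

\begin{theorem}\label{T3}
Let $c_0<0$ and $0<\kappa\le|c_0|/12$. If $c_2\le20c_1$, then $\gamma_c=\Gamma_{16}$. If $c_2>20c_1$, then $\Gamma_{12}\le\gamma_c\le\Gamma_{16}<1.01\,\Gamma_{12}$.
\end{theorem}

\pf The hypothesis says $8\kappa\le g$, which is the condition $J\le2\beta h$ of Lemma~\ref{L2}. For $c_2\le20c_1$, Theorem~\ref{T2} and Lemma~\ref{L2} applied to family I give $\gamma_c=\Gamma_{16}$.

Raising $c_2$ above $20c_1$ leaves $g$ and $\kappa$ fixed and does not lower $e$, so $\gamma_c\le\Gamma_{16}$. Lemma~\ref{L2} applied to family II gives $\gamma_c\ge\Gamma_{12}$. Finally, $\frac34\nu_{16}\le\nu_{12}$ and $\nu_{16}<0.57$ imply
\[
\frac{\Gamma_{16}^2}{\Gamma_{12}^2}-1=\frac{\nu_{16}-\nu_{12}}{(\nu_{16}+3)(\nu_{12}+2)}\le\frac{\nu_{16}}{8(\nu_{16}+3)}<0.02 .
\]
\epf

\subsection{Cyclic solitons for $c_2>20c_1$}

In a uniform gas the line $c_2=20c_1$ separates families I and II \cite{Saito}. For solitons it does not. On this line, at fixed $\gamma<\gamma_c$, Theorem~\ref{T2} shows that the lowest energy in family II is strictly above $e$. By continuity the same is true for slightly larger $c_2$. For weak spin interaction, however, family II takes over outside a strip of relative width $O(c_1/|c_0|)$.

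\begin{theorem}\label{T4}
Let $c_0<0$, $0<\epsilon=c_1/|c_0|\le10^{-3}$ and $c_2\ge20c_1(1+10^3\epsilon)$. Then $\gamma_c=\Gamma_{12}$. For $\gamma<\gamma_c$, every ground state belongs to family II with $a,b>0$, up to constant phases and the exchange $m\to-m$.
\end{theorem}

\pf By Theorem~\ref{T1} we may assume $\gamma^2\le c_1|c_0|$. We will show that every ground state has only the components $(u_2,u_{-1})$ or only $(u_{-2},u_1)$. Such states have $\Theta=0$, so by monotonicity in $c_2$ it suffices to treat $c_2=20c_1(1+\tau)$ with $\tau=10^3\epsilon\le1$.

Rescale with $G=|c_0|$, and write the ground state as $w=\sqrt r\,\zeta$ with $|\zeta|=1$. In this proof $P$, $Q$, $\mathsf Q$, $f=|\mathbf F|$ and $\sigma=\sqrt{20}|\Theta|$ refer to $\zeta$, so that $P^2=f^2+\sigma^2$. Put $q=4\gamma^2/c_0^2$ and $p_0=q/(2\epsilon)\le2$. For the given $r$, the spinor $\zeta$ minimizes
\[
\mathcal S[\zeta]=\int r\big[|\zeta'|^2-qQ+\epsilon rW\big]dy,\qquad W=P^2+\tau\sigma^2 .
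\]

\emph{Step 1: gradients on the unit sphere.} Let $\mathbf n=\mathbf F/f$ and $C_{mm'}=(-1)^m\delta_{m,-m'}$. Choose the phase of $\zeta$ so that $\zeta^TC\zeta=\sigma/2$. Then
\[
\nabla f=2(\mathbf n\cdot\boldsymbol\Sigma-f)\zeta,\qquad
\nabla\sigma=4C\zeta^*-2\sigma\zeta,\qquad
\nabla Q=2(\Sigma_z^2-2-Q)\zeta .
\]
The matrices $C\Sigma_i$ are antisymmetric, so
\begin{gather}
|\nabla f|^2=4(2+\mathbf n\cdot\mathsf Q\mathbf n-f^2),\qquad
|\nabla Q|^2=4(2+Q+4|\zeta_0|^2-Q^2),\label{gr1}\\
|\nabla\sigma|^2=4(4-\sigma^2),\qquad\nabla f\cdot\nabla\sigma=-4f\sigma .\nonumber
\end{gather}
Let $B=(2-P)(1+P)$. Using $P\nabla P=f\nabla f+\sigma\nabla\sigma$ and Eq.~(\ref{spin}), we obtain
\begin{equation}
|\nabla P|^2\le4B+4(2-P)\frac{\sigma^2}{P^2}\le4(4-P^2),\qquad
\nabla P\cdot\nabla\sigma^2=\frac{8\sigma^2(4-P^2)}{P}.
\label{gr2}
\end{equation}
By continuity, (\ref{gr2}) holds wherever $P>0$. The gradients of $P$, $Q$ and $\sigma$ all have length at most $4$.

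\emph{Step 2: the density.} Integrating both forms of Eq.~(\ref{rpp}) over the line gives $8\Lambda=-12\F+8\int w^\dagger\hat Zw\,dy$. Comparison with (\ref{sech}) gives $\F\le-\frac23(1-4\epsilon)^2$. Hence $\Lambda\ge1-8\epsilon$ and
\begin{equation}
r''\ge4(1-8\epsilon)r-6r^2 .
\label{hardy}
\end{equation}
Integrate this from $y\ge0$ to infinity and use $r\le r_0$. The result is $-r'\ge2sr_0-32\epsilon(1-s)$. Since $r'=\frac12(r^2)_s$, a second integration gives $r^2\ge r_0^2-32\epsilon(1-s)^2$. Together with Lemma~\ref{L1}, this yields
\[
0.98\,r_0\le r\le r_0,\qquad|r'|\le2r .
\]

\emph{Step 3: the spinor varies slowly.} Let $X^2=\int_0^\infty r|\zeta'|^2dy$ and $Y^2=\int_0^\infty r^2W\,dy$. A constant spinor with $P=0$ has $\mathcal S=0$. Therefore
\[
X^2+\epsilon Y^2\le q\int_0^1P\,ds=q\int_0^1\big(\tfrac32r_0P+\tfrac12sr_0P_s\big)ds\le q\,(1.24\,Y+1.2\,X).
\]
The last step uses Step 2, $|P_s|\le4|\zeta_s|$, and the Cauchy-Schwarz inequality. It follows that $\epsilon Y^2\le1.24\,qY+0.36\,q^2$, so $Y\le2.5\,p_0$.

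The Euler-Lagrange equation of $\mathcal S$ says that the tangential part of $2(r\zeta')'$ equals $r\nabla(\epsilon rW-qQ)$. Since $|\nabla W|\le8(P+\tau\sigma)\le8\sqrt{2W}$, we get
\[
\big|(r|\zeta'|)'\big|\le2qr+4\sqrt2\,\epsilon r^2\sqrt W .
\]
Integrate from $y\ge0$ to infinity, using $\int_y^\infty r\,dy\le r_0$ and $\int_y^\infty r^2dy\le\frac23r_0^2$. This gives
\begin{equation}
|\zeta'|\le\frac{4+10\sqrt{4/3}}{0.98}\,\epsilon p_0\le Ap_0,\qquad A=16\epsilon .
\label{slow}
\end{equation}

\emph{Step 4: a competitor in family II.} Define $\theta\in[0,\pi/2]$ by $2-3\sin^2\theta=\max(P,p_0)$, and let $\tilde\zeta=(\cos\theta,0,0,\sin\theta,0)^T$. By (\ref{gr2}), $\theta$ is Lipschitz. The spinor $\tilde\zeta$ has $\sigma=0$, and its values of $P$ and $Q$ both equal $\max(P,p_0)$.

Put $\xi=P'/(2B)$ where $p_0<P<2$, and $\xi=0$ elsewhere. Then $|\tilde\zeta'|^2=\xi P'-\xi^2B$ almost everywhere. Put also $\omega=-\lambda r'/(2r)$ with $\lambda=330\epsilon^2$, so that $|\omega|\le\lambda$. Expanding $|\zeta'-\frac12(\xi\nabla P+\omega\nabla\sigma^2)|^2\ge0$ with the help of (\ref{gr2}) gives
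\[
|\zeta'|^2\ge|\tilde\zeta'|^2+\omega(\sigma^2)'-\sigma^2\Big[\frac{\xi^2(2-P)}{P^2}+\frac{4|\xi\omega|(4-P^2)}{P}+16\omega^2\Big].
\]
Equation (\ref{gr2}) also gives $\xi^2(2-P)\le2|\zeta'|^2$ and $|\xi|(4-P^2)\le4|\zeta'|$. By (\ref{slow}), the bracket is therefore at most $2A^2+16A\lambda+16\lambda^2<600\epsilon^2$. On the other hand, Eq.~(\ref{hardy}) gives
\[
\int r\omega(\sigma^2)'dy=\frac\lambda2\int r''\sigma^2dy\ge\epsilon^2\int(654\,r-990\,r^2)\sigma^2dy .
\]
The negative term is absorbed by the term $\epsilon\tau r^2\sigma^2=10^3\epsilon^2r^2\sigma^2$ in $\mathcal S$. Moreover, $-qp+\epsilon rp^2$ is strictly decreasing in $p$ for $p\le p_0$, because $r\le1$. Altogether,
\[
0\ge\mathcal S[\zeta]-\mathcal S[\tilde\zeta]\ge\int r\big[54\epsilon^2\sigma^2+q(P-Q)\big]dy ,
\]
and the second inequality is strict if $P<p_0$ anywhere. Hence $\sigma\equiv0$ and $Q=P=f\ge p_0$.

\emph{Step 5: the components.} At every point, $\zeta$ minimizes the nonnegative function $P-Q$ on the sphere. So $\nabla Q=\nabla P=\nabla f$, and Eq.~(\ref{gr1}) gives $\mathbf n\cdot\mathsf Q\mathbf n\ge P$. Since $Q=P$ forces $\mathsf Q=\operatorname{diag}(-P/2,-P/2,P)$, we must have $\mathbf n=\pm\mathbf e_z$. The sign is constant by continuity.

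The equation $\nabla Q=\nabla f$ now reads $(m^2-2\mp m)\zeta_m=0$, which leaves only $m=\pm2$ and $m=\mp1$. The moduli of these two components minimize $\G$ for family II, and their phases are constant by minimality. Here $a>0$ because $Q>0$, and $b>0$ for $\gamma<\gamma_c$. Lemma~\ref{L2} gives $\gamma_c=\Gamma_{12}$. \epf

The laboratory densities of this soliton include $\rho_{\pm2}=\frac1{16}a^2+\frac14b^2\mp\frac14ab\cos3\gamma x$. Stripes therefore occur also for $c_2>20c_1$, with period $2\pi/(3\gamma)$ in place of $\pi/(2\gamma)$.

\subsection{Moving bright solitons}
\label{moving}

The equation for $u$ is Galilean invariant. Consequently, if $\Phi$ solves the GP equation, so does
\[
e^{ivx-iv^2t/2}\,e^{-i\gamma vt\Sigma_x}\,\Phi(x-vt,t).
\]
Multiplying a multi-peak soliton by $e^{ivx}$ thus sets its envelope in motion and leaves its fringes at rest. This accounts for the changing component densities seen in Ref.~\cite{GA}. It does not exclude rigid motion. Unequal populations of $m=\pm2$ feel different mean fields, and the difference can cancel the splitting $4\gamma v$.

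\begin{theorem}\label{T5}
Let $c_2<20c_1$ and $g>0$, and assume that $c_2\le0$ or $\gamma^2>\kappa|c_0|$. There is a critical velocity $v_c>0$, with
\begin{equation}
\frac{g^2-(g_F)_+^2}{48}\le\gamma v_c\le\frac{g\,(20c_1-c_2)}{40},
\label{vb}
\end{equation}
that has the following properties. For $0<v<v_c$ ground states exist, and up to constant phases all of them belong to family III with $a,b>0$. For $v>v_c$ the ground state is the single-peak soliton $u_{-2}=\varphi_{g_F}$ if $g_F>0$, and there is none otherwise. If $20c_1-c_2\le5g_F/2$, then
\begin{equation}
v_c=\frac{g_F(20c_1-c_2)}{40\gamma}\,\frac{\nu+2}{\nu+3},\qquad
\nu(\nu+3)=\frac{4(20c_1-c_2)}{5g_F}.
\label{vc}
\end{equation}
\end{theorem}

\pf Given a ground state, set
\[
a^2=\sum_m\tfrac14(2-m)|u_m|^2,\qquad b^2=\sum_m\tfrac14(2+m)|u_m|^2 .
\]
This redistribution preserves $\rho$ and $F_z$ and does not increase the kinetic energy. Here $R\ge(c_1-\kappa)F_z^2$, so Eq.~(\ref{key}) gives, for family III,
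\[
\E[u]-\G[a,b]\ge\tfrac12\int(\gamma^2-4\kappa_+\rho)(2\rho-Q)\,dx .
\]
The first factor is positive. This is clear if $c_2\le0$, and otherwise it follows from $\rho\le|c_0|/4$. Hence $u_{\pm1}=u_0=0$ and $e=\inf\G$.

Define $v_c=\sup\{v:\inf\G<-(g_F)_+^2/24\}$. Since $g=g_F+J/4$, the trial state $a=b=\varphi_g/\sqrt2$ has energy $2\gamma v-g^2/24$. This gives the lower bound in (\ref{vb}). Lemma~\ref{L1} applied to $\G$ gives $\rho\le g/4$. So $\delta b^2-\frac12Ja^2b^2\ge(\delta-Jg/8)b^2$, which gives the upper bound.

For $v<v_c$ neither component can vanish, by Eq.~(\ref{scalar}). For $v>v_c$, a minimizer with $b\not\equiv0$ would have energy below $-(g_F)_+^2/24$ at any smaller velocity, contrary to the definition of $v_c$. Equation (\ref{vc}) follows from Lemma~\ref{L2}. \epf

With $x'=x-vt$, and up to a shift of the fringes, the densities for $0<v<v_c$ are
\[
\rho_0=6\rho_{\pm2}=\tfrac38\big(a^2+b^2+2ab\cos4\gamma x'\big),\qquad
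\rho_{\pm1}=\tfrac14\big(a^2+b^2-2ab\cos4\gamma x'\big),
\]
where $a$ and $b$ are evaluated at $x'$. The fringes travel with the envelope, and the set of these solitons is orbitally stable.

Slow rigid motion is possible more generally. The functional $\E$ at velocity $v$ differs from the one at rest by at most $4\gamma v$. Whenever ground states exist at rest, they therefore exist for all small $v$, and by Lemma~\ref{L1} they approach the set of stationary ground states as $v\to0$. Thus the moving solitons of Theorem~\ref{T5} are continuations of the multi-peak soliton (\ref{sech}). The cyclic solitons of Theorems~\ref{T2} and \ref{T4} have rigidly moving continuations as well.

\section{Results for specific interaction strengths}
\label{IV}

The numbers below are evaluations of the preceding formulas. Two of the parameter sets of Ref.~\cite{GA}, $(c_0,c_1,c_2)=(4.94,-1.80,-8.06)$ and $(-2.74,-0.16,1.77)$, have $\kappa<0$. Their single-peak solitons, with $g=2.26$ and $g=3.38$, are the exact ground states for every $\gamma$.

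The set $(-1.55,0.39,0.48)$, used there for the multi-peak soliton, is cyclic, with $\kappa=0.024$ and $g=1.454$. Theorem~\ref{T3} gives $\gamma_c\simeq0.154$. Below this value the ground state has the densities (\ref{dens}) and breaks time-reversal symmetry. For $\gamma>0.193$, Theorem~\ref{T5} applies and gives $0.044\le\gamma v_c\le0.267$. Since $g_F<0$ for this set, all of its moving ground states in that range of $\gamma$ are multi-peak.

For $(-2,0.1,0)$, Eq.~(\ref{vc}) applies and gives $\gamma v_c\simeq0.0558$. For $(-1,1,10)$, the ansatz of Ref.~\cite{GA} gives no bound state, whereas Theorems~\ref{T1} and \ref{T2} give a cyclic soliton at least for $\gamma^2<1/24$.

\section{Summary}
\label{V}

We have determined, for all interaction strengths, when the single-peak and multi-peak sech solitons are the ground states of an SO-coupled spin-2 BEC. For noncyclic interactions they are the ground states whenever they exist. For cyclic interactions the SO coupling must reach $\gamma_c$, which obeys Eq.~(\ref{bounds}) in general and is given by Eq.~(\ref{Gamma}) under the conditions of Theorems~\ref{T3} and \ref{T4}. Below $\gamma_c$ we found striped cyclic ground states that break time-reversal symmetry. Multi-peak solitons can move with fixed component densities, and under the conditions of Theorem~\ref{T5} they are the moving ground states up to a critical velocity.

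Three questions remain open. For $c_2>20c_1>0$ and $\gamma<\gamma_c$, we have identified the components of the ground state only in the weak-coupling range of Theorem~\ref{T4}. The closed forms for $\gamma_c$ and $v_c$ fail for sufficiently strong spin interactions, and we have not located the point where they first do so. Finally, we have not proved that the profiles $a$ and $b$ are unique, so stability is established for the set of ground states.

\end{document}
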